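\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Iterated Commutators with Arbitrary Weights]{Two Weight $L^p$ Inequalities for Iterated Commutators with Arbitrary Weights}
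\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 47B47}
\keywords{Commutators, Calder\'on--Zygmund operators, two weight inequalities, testing conditions}

\begin{abstract}
Bloom's theorem and its extensions describe the two weight bounds for iterated commutators when both weights belong to $A_p$. We characterize these bounds for arbitrary weights. For a smooth elliptic Calder\'on--Zygmund operator, such as the Hilbert transform or the vector of Riesz transforms, and for $1<p\le q<\infty$, the $L^p\to L^q$ norm of the $k$th commutator is comparable to the sum of two quadratic testing constants. The test functions form an explicit finite-parameter family of functions of the symbol, cut off to dyadic cubes. The weights may be any locally finite measures, and the symbol may be complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

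\section{Introduction and Statement of Main Results}

Let $s>0$. A smooth Calder\'on--Zygmund kernel of order $s$ on $\R^n$ is a scalar or finite-dimensional vector valued function $K(x,y)$, $x\ne y$, such that
$$|\partial_x^\alpha\partial_y^{\alpha'}K(x,y)|\le C_{\alpha,\alpha'}|x-y|^{-s-|\alpha|-|\alpha'|}.$$
It is \emph{elliptic} if $|K(x,y)|\ge c|x-y|^{-s}$ for some $c>0$. The Hilbert, Cauchy and Beurling transforms have elliptic kernels, and so does the vector of Riesz transforms of any order. If $\mathbf T$ has kernel $K$, its iterated commutators with a function $b$ are $C_b^0(\mathbf T)=\mathbf T$ and $C_b^k(\mathbf T)=[b,C_b^{k-1}(\mathbf T)]$. The kernel of $C^k_b(\mathbf T)$ is $(b(x)-b(y))^kK(x,y)$.

Coifman, Rochberg and Weiss \cite{CRW} showed that the unweighted norm of $[b,\mathbf T]$ is governed by $\|b\|_{BMO}$. Bloom \cite{Bl} treated the Hilbert transform between two different $A_p$ weighted spaces. His theorem was extended to higher dimensions by Holmes, Lacey and Wick \cite{HLW}, and Holmes and Wick \cite{HW} gave a two weight bound for all iterates. Lerner, Ombrosi and Rivera-R\'ios \cite{LOR1} then found the exact class of symbols; see also \cite{H3}.

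\begin{thm}[\cite{LOR1}]
Let $\mathbf T$ be the Hilbert transform or a Riesz transform, let $\mu,\lambda\in A_p$, and let $b$ be real and locally $k$-integrable. Then $C_b^k(\mathbf T):L^p(\mu)\to L^p(\lambda)$ is bounded if and only if $b\in BMO((\mu/\lambda)^{1/(kp)})$.
\end{thm}

Outside of $A_p$ there are sufficient conditions of bump type \cite{CM,LOR2}, and necessary conditions that come close to them \cite{IPT,LOR2}. The case $k=0$ suggests that an exact answer should involve testing conditions. For the Hilbert transform on $L^2$, such an answer was conjectured by Nazarov, Treil and Volberg and proved in \cite{LSSU,La,H2}. Versions in higher dimensions, under side conditions, are in \cite{SSU,LW,LSSW}. For $p\ne2$, Vuorinen \cite{Vu} and Hyt\"onen and Vuorinen \cite{HV} proposed testing on square functions of indicators. Sawyer and Wick \cite{SW} proved that this suffices for the Hilbert transform when $4/3<p<4$, under an energy side condition.

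For commutators, two questions remain. (1) Which functions should take the place of indicators when $k\ge1$ and $p\neq2$? (2) Does testing on them determine the norm, with no assumption on the weights? We answer both.

Let $\sigma,w$ be locally finite Borel measures, and let $b$ be a complex Borel function with $|b|^k\in L^{p'}_\loc(\sigma)\cap L^q_\loc(w)$. Put
$$Tf(x)=\int (b(x)-b(y))^kK(x,y)f(y)\,d\sigma(y),\qquad \fN=\|T:L^p(\sigma)\to L^q(w)\|.$$
As usual, $K$ is smoothly truncated here. That is, it is multiplied by $\chi(\frac{x-y}{R})-\chi(\frac{x-y}{\varepsilon})$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and all constants are suprema over $0<\varepsilon<R$. The problem for $C_b^k(\mathbf T):L^p(\mu)\to L^q(\lambda)$ corresponds to $\sigma=\mu^{1-p'}dx$ and $w=\lambda\,dx$.

\begin{defn}
The \emph{test functions} $\phi$ and \emph{dual test functions} $\psi$ are
$$\phi=\one_Q\Big(\sum_{j=0}^k|P_j(b)|^2\Big)^{\frac{p'}2-1}\overline{P_0(b)},\qquad
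\psi=\one_Q\Big(\sum_{j=0}^k|P_j(b)|^2\Big)^{\frac q2-1}P_0(b),$$
where $Q$ is a standard dyadic cube and $P_0,\dots,P_k$ are polynomials of degree at most $k$. Both functions are zero where $P_0(b)=0$.
\end{defn}

Let $\fT$ be the best constant, over finite sequences of test functions, in
$$\Big\|\Big(\sum_i|T\phi_i|^2\Big)^{1/2}\Big\|_{L^q(w)}\le\fT\,\Big\|\Big(\sum_i|\phi_i|^2\Big)^{1/2}\Big\|_{L^p(\sigma)}.$$
Let $\fT_\loc$ be the constant obtained on replacing $T\phi_i$ by $\one_{3Q_i}T\phi_i$, where $Q_i$ is the cube of $\phi_i$. Define $\fT^*$ and $\fT^*_\loc$ in the same way from $T^*:L^{q'}(w)\to L^{p'}(\sigma)$ and the dual test functions. The role of Bloom's norm is played by the best constant $\fA$, over all cubes $Q_i$ and functions $f_i$, in
$$\Big\|\Big(\sum_i\Big|\frac{\one_{Q_i}}{\ell(Q_i)^s}\int_{Q_i}(b-b(y))^kf_i(y)\,d\sigma(y)\Big|^2\Big)^{1/2}\Big\|_{L^q(w)}\le\fA\,\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^p(\sigma)}.$$

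\begin{thm}\label{T:Main}
Let $k\ge1$ and $1<p\le q<\infty$. For every smooth kernel,
\begin{equation}\label{E:Main1}
\fN\lesssim \fA+\fT_\loc+\fT^*_\loc .
\end{equation}
If the kernel is elliptic, then
\begin{equation}\label{E:Main2}
\fN\simeq \fT+\fT^*\simeq \fA+\fT_\loc+\fT^*_\loc .
\end{equation}
The implied constants depend only on $n,s,k,p,q$, $\chi$ and the constants of the kernel. They do not depend on $\sigma$, $w$ or $b$.
\end{thm}

To our knowledge, no characterization for general weights was known for $p=q\ne2$, even for the first commutator of the Hilbert transform. If $p\le2\le q$, Minkowski's inequality shows that one test function at a time suffices. The proof applies whenever $p\le 2$ or $q\ge2$, but it does not reach the range $q<2<p$. It also applies to $k=0$ when $\sigma$ and $w$ share no point mass. The test functions are then multiples of indicators, as in \cite{HV}.

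When $p=2$, one can expand a function by projecting it onto polynomials in the symbol on each cube. When $k=0$ these projections are conditional expectations, and they serve for every $p$. When $k\ge1$ and $p\neq2$ they are not uniformly bounded on $L^p(\sigma)$, and maximal functions are also problematic for general matrix weights \cite{NPST}. We instead build, by a fixed point argument, a change of measure that moves the problem to $L^2$ and makes the test functions accretive. We then prove a two weight local $Tb$ theorem. Its main step shows that, up to bounded errors, the large scales act on a cube only through a vector of fixed dimension. We argue by induction on that dimension.

The passage to $L^2$ follows ideas of Maurey \cite{Ma} and Rubio de Francia \cite{RdF}. Local $Tb$ theorems go back to Christ \cite{Ch}. Good cubes and surgery are due to Nazarov, Treil and Volberg \cite{NTV}, and surgery was used in the two weight setting in \cite{LW}. The base of our induction adapts the Bellman function and rational function argument of Culiuc and Treil \cite{CT}.

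Section \ref{S:Back} fixes notation. Section \ref{S:Main} deduces Theorem \ref{T:Main} from a majorization theorem and an $L^2$ theorem. The first of these is proved in Section \ref{S:Maj}. For the second, we study a dyadic model in Section \ref{S:Sys}, reduce the triangular part of $T$ to this model in Section \ref{S:Tri}, and treat the full operator in Section \ref{S:Full}.

\section{Background and Notation}\label{S:Back}

\subsection{The symbol.} Let $\beta(x,y)=(b(x)-b(y))^k$. Let $\U$ be the space of functions $P(b)$ with $\deg P\le k$, and let $\V$ consist of their complex conjugates. These spaces contain the constants and have dimension at most $d=k+1$, and $\beta$ is a finite sum of products $u(x)\overline{v(y)}$ with $u\in\U$, $v\in\V$. This is all that the proof of \eqref{E:Main1} uses, and it is preserved on passing to $T^*$.

A \emph{gauge} for $\U$ is a function $G=(\sum_j|u_j|^2)^{1/2}>0$, where $(u_j)$ is a basis of $\U$. Gauges correspond to positive definite forms on the dual of $\U$. Hence $(G^2+|u|^2)^{1/2}$ is a gauge for every $u\in\U$. After a unitary change of basis, any $u\in\U$ is a multiple of the first basis vector, so $\one_QG^{q-2}u$ is a dual test function. The same remarks apply to $\V$, $p'$ and test functions.

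Suppose that
\begin{equation}\label{E:A2}
\iint_{Q\times Q}|\beta(x,y)|^2\,dw(x)\,d\sigma(y)\le\tau^2\ell(Q)^{2s}\quad\text{for all cubes }Q.
\end{equation}
Using the Hilbert--Schmidt norm on cubes of side $3t$, we see that for every $t>0$
\begin{equation}\label{E:Scale}
\text{the kernel } t^{-s}|\beta|\one_{\{|x-y|\le t\}}\text{ has norm }\lesssim\tau\text{ from }L^2(\sigma)\text{ to }L^2(w).
\end{equation}

\subsection{Dyadic grids.} Cubes are half-open and axis-parallel, with side $\ell(Q)$ and center $x_Q$. We write $t_{L,I}=\ell(L)/\ell(I)$. In a grid $\D$, the parent of $Q$ is $\wh Q$, the set of its $j$th descendants is $Q_{(j)}$, and $\D_j$ is the set of cubes of side $2^{-j}$. The standard grid is $\D^0$.

We use the random grids of \cite{NTV,H1}, in which each $\D_j$ is a uniformly distributed translate of $\D^0_j$. Almost surely, every bounded set lies in a cube of $\D$, and the boundaries of the cubes are null for a given finite measure. Given $0<\gamma<1$ and an integer $r\geq 1$, a cube $J$ is \emph{good} for $\D$ if
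$$\dist(J,\partial I)\ge t_{J,I}^\gamma\,\ell(I)\quad\text{whenever }I\in\D,\ \ell(I)\ge2^r\ell(J).$$
Summing over scales shows that a fixed cube fails to be good with probability at most $C_{n,\gamma}2^{-\gamma r}$.

\subsection{The Haar system of the symbol.} Suppose $\V\subset L^2(\sigma)$. Let $E_Q$ be the orthogonal projection onto $\one_Q\V$, and let $\Delta_Q=\sum_{Q'\in Q_{(1)}}E_{Q'}-E_Q$; compare \cite{RSW}. The $\Delta_Q$ are mutually orthogonal projections, and $\one_Rf=E_Rf+\sum_{Q\subseteq R}\Delta_Qf$. We write $E_j,\Delta_j$ for the sums over $Q\in\D_j$. The corresponding objects for $w$, $\U$ and a second grid $\D'$ carry a prime. Then
\begin{equation}\label{E:Cancel}
\int\beta(x,y)\Delta_Qf(y)\,d\sigma(y)=0,\qquad \Delta'_J\beta(\cdot,y)=0.
\end{equation}
Unmarked norms of functions are $L^2$ norms. A function $\phi$ is \emph{$c$-accretive for} $(Q,v)$, where $v\in\V$, if it vanishes off $Q$ and
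$$\|\phi\|\le\|\one_Qv\|,\qquad \re\La\phi,v\Ra\ge c\|\one_Qv\|^2 .$$

\subsection{Factorization.} Let $2<p<\infty$. In the next two statements the families are arbitrary, and the hypotheses are required for all finitely supported scalar sequences $(a_i)$.
\begin{itemize}
\item[(F1)] If $\|(\sum|a_i\Psi_i|^2)^{1/2}\|_{L^{p'}(\sigma)}\le(\sum|a_i|^2)^{1/2}$, there is $h\ge0$ with $\|h\|_{L^{p'}(\sigma)}\le1$ and $\int|\Psi_i|^2h^{p'-2}d\sigma\le1$ for all $i$.
\item[(F2)] If $(\sum|a_i|^2)^{1/2}\le\|(\sum|a_i\phi_i|^2)^{1/2}\|_{L^p(\sigma)}<\infty$, there is $h\ge0$ with $\|h\|_{L^{p'}(\sigma)}\le1$ and $\int|\phi_i|^2h^{2-p'}d\sigma\ge1$ for all $i$.
\end{itemize}
The first is Maurey's factorization theorem \cite{Ma}. The second follows by separating the convex hull of the $|\phi_i|^2$ from the open unit ball of $L^{p/2}(\sigma)$.

\section{Proof of the Main Result}\label{S:Main}

Theorem \ref{T:Main} rests on two results. The first takes the place of the Rubio de Francia algorithm. Let $\ell_0\in2^{\mathbb Z}$ and $X=[-\ell_0,\ell_0)^n$.

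\begin{thm}\label{T:Maj}
Let $1<q<\infty$ and $\theta=\max(1,q-1)$. Let $w$ be a finite measure on $X$ with $\U\subset L^q(w)$, and let $h\ge0$ satisfy $\|h\|_{L^q(w)}\le1$. There are a function $H\ge h$ with $\|H\|_{L^q(w)}\le4$ and gauges $G_Q$, one for each $Q\in\D^0$ inside $X$, such that $G_Q\lesssim H$ a.e.\ on $Q$ and
\begin{equation}\label{E:Maj}
\int_Q\Big(\frac H{G_Q}\Big)^\theta|u|^2G_Q^{q-2}\,dw\lesssim\int_Q|u|^2G_Q^{q-2}\,dw,\qquad u\in\U.
\end{equation}
The implied constants depend only on $q$.
\end{thm}

\begin{thm}\label{T:L2}
Let $\sigma,w$ be finite measures carried by a cube of side $3\ell_0$, with $\V\subset L^2(\sigma)$ and $\U\subset L^2(w)$. Assume \eqref{E:A2}, and assume that for every $Q\in\D^0$ with $\ell(Q)\le\ell_0$:
\begin{itemize}
\item[(a)] for each $v\in\V$, some $\phi$ that is $c$-accretive for $(Q,v)$ satisfies $\|\one_{3Q}T\phi\|\le\tau\|\one_Qv\|$;
\item[(b)] $\|\one_{3Q}T^*(\one_Qu)\|\le\tau\|\one_Qu\|$ for all $u\in\U$.
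\end{itemize}
Then $\|T:L^2(\sigma)\to L^2(w)\|\le C\tau$, where $C$ depends only on $n,s,d,c$ and the constants of the truncated kernel.
\end{thm}

We now prove Theorem \ref{T:Main}. The constant $\fA$ is unchanged on passing to the adjoint, so we may assume $q\ge2$. We may also restrict both measures to $X$, with $\ell_0$ arbitrarily large. Fix $f$ and $g$ of norm one in $L^p(\sigma)$ and $L^{q'}(w)$.

\subsection{The change of measure.}\label{Ss:Change}
Call a set $\mathcal F$ of pairs $(\phi,\Phi)\in L^p(\sigma)\times L^q(w)$ \emph{admissible} if it is closed under scalar multiplication and
$$\big\|(\textstyle\sum|\Phi_i|^2)^{1/2}\big\|_{L^q(w)}\lesssim\big\|(\sum|\phi_i|^2)^{1/2}\big\|_{L^p(\sigma)}$$
for all finite sequences in $\mathcal F$. Define admissible sets $\mathcal F^*$ of pairs $(\psi,\Psi)\in L^{q'}(w)\times L^{p'}(\sigma)$ in the same way. Suppose one set of each kind is given.

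Apply Theorem \ref{T:Maj} to $h=|g|^{q'-1}$. Put $\wt w=H^{q-2}w$ and $\wt\psi=H^{2-q}\psi$, so that $\wt\psi\,\wt w=\psi w$. Then $\|\wt g\|_{L^2(\wt w)}\le1$, and H\"older's inequality gives
\begin{equation}\label{E:Holder}
\|\Phi\|_{L^2(\wt w)}\lesssim\|\Phi\|_{L^q(w)},\qquad \|\psi\|_{L^{q'}(w)}\lesssim\|\wt\psi\|_{L^2(\wt w)}
\end{equation}
for all functions $\Phi,\psi$.

If $p\le2$, let $h'=|f|^{p-1}$. If $p>2$, then \eqref{E:Holder} shows that, up to constants, (F1) applies to the functions $\Psi/\|\wt\psi\|_{L^2(\wt w)}$ and (F2) applies to the functions $\phi/\|\Phi\|_{L^2(\wt w)}$. In this case let $h'$ be the average of the two resulting functions. Apply Theorem \ref{T:Maj} to $\sigma,\V,p',h'$, obtaining $H'$ and gauges $G'_Q$. Put $\wt\sigma=(H')^{p'-2}\sigma$ and $\wt\phi=(H')^{2-p'}\phi$. For all pairs in $\mathcal F$ and $\mathcal F^*$ we then have
\begin{equation}\label{E:Transfer}
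\|\Phi\|_{L^2(\wt w)}\lesssim\|\wt\phi\|_{L^2(\wt\sigma)},\qquad
\|\Psi\|_{L^2(\wt\sigma)}\lesssim\|\wt\psi\|_{L^2(\wt w)},\qquad \|\wt f\|_{L^2(\wt\sigma)}\lesssim1.
\end{equation}
For $p\le2$ this follows from \eqref{E:Holder}, its analogue for $\sigma$, and the choice of $h'$. For $p>2$ it follows from $H'\ge h'$ and H\"older's inequality.

For $v\in\V$, consider the test function $\phi_{Q,v}=\one_Q(G'_Q)^{p'-2}v$. The exponent $\theta$ attached to $p'$ is at least $|p'-2|$, and $H'/G'_Q\gtrsim1$. So \eqref{E:Maj} bounds both $\|\wt\phi_{Q,v}\|^2$ and $\|\one_Qv\|^2$ in $L^2(\wt\sigma)$ by a multiple of $\int_Q|v|^2(G'_Q)^{p'-2}d\sigma=\La\wt\phi_{Q,v},v\Ra$. By Cauchy--Schwarz,
\begin{equation}\label{E:Acc}
\|\wt\phi_{Q,v}\|^2\simeq\La\wt\phi_{Q,v},v\Ra\simeq\|\one_Qv\|^2\qquad\text{in }L^2(\wt\sigma).
\end{equation}

\subsection{Proof of \eqref{E:Main1}.}
Fix a truncation. By scaling $w$, assume $\fA+\fT_\loc+\fT^*_\loc\le1$. Let $\mathcal F$ consist of the pairs $(\phi,\one_{3Q}T\phi)$ with $\phi$ a test function, together with the pairs
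$$\Big(F,\ \ell(Q)^{-s}\one_Q\int_Q\beta(\cdot,y)F(y)\,d\sigma(y)\Big),\qquad F\in L^p(\sigma),\ Q\text{ any cube}.$$
Let $\mathcal F^*$ consist of the pairs $(\psi,\one_{3Q}T^*\psi)$ with $\psi$ a dual test function. Let $\wt T:L^2(\wt\sigma)\to L^2(\wt w)$ have kernel $K\beta$, so that $\wt T\wt\phi=T\phi$. It suffices to prove $\|\wt T\|\lesssim1$.

The kernel $\beta$ has rank at most $d$, so its operator and Hilbert--Schmidt norms on $Q\times Q$ are comparable. Thus \eqref{E:Transfer} gives \eqref{E:A2} for $(\wt\sigma,\wt w)$ with $\tau\lesssim1$. In particular $\|\wt T\|<\infty$, by \eqref{E:Scale}. Hypothesis (a) of Theorem \ref{T:L2} holds with a fixed multiple of $\wt\phi_{Q,v}$, by \eqref{E:Transfer} and \eqref{E:Acc}.

To obtain (b), fix $R\in\D^0$ inside $X$, and put $w_R=\one_RG_R^{q-2}w\lesssim\wt w$. Consider the pair $(\one_{3R}\wt\sigma,w_R)$, with $\ell(R)$ in place of $\ell_0$. It inherits \eqref{E:A2} and (a). It also satisfies (b), because for dyadic $Q\subseteq R$ the function $\psi=\one_QG_R^{q-2}u$ is a dual test function and $\|\wt\psi\|_{L^2(\wt w)}\lesssim\|\one_Qu\|_{L^2(w_R)}$. Theorem \ref{T:L2} for this pair gives
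$$\|\one_{3R}\wt T^*(\one_RF)\|_{L^2(\wt\sigma)}\lesssim\|\one_R(H/G_R)^{(q-2)/2}F\|_{L^2(\wt w)}.$$
Apply this to $F=u\one_{\{H\le MG_R\}}$, with $M\geq 1$. Since $\theta=q-1$, \eqref{E:Maj} shows that the remaining part of $\one_Ru$ has norm $\lesssim M^{-1/2}\|\one_Ru\|$ in $L^2(\wt w)$. So $(\wt\sigma,\wt w)$ satisfies (b) with constant $C(M^{(q-2)/2}+M^{-1/2}\|\wt T\|)$. A second application of Theorem \ref{T:L2} gives
$$\|\wt T\|\lesssim M^{(q-2)/2}+M^{-1/2}\|\wt T\|.$$
Taking $M$ large proves \eqref{E:Main1}.

\subsection{Proof of \eqref{E:Main2}.}
The Marcinkiewicz--Zygmund theorem gives $\fT+\fT^*\lesssim\fN$. It remains to show that $\fT\le1$ implies $\fA\lesssim1$. Let $\mathcal F^*$ be empty, and let $\mathcal F$ consist of the pairs $(\phi,\one_{(3Q)^c}T\phi)$, with $\phi$ a test function and $T$ untruncated. This set is admissible, since for any finite sequence a suitable truncation has no effect.

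Let $Q,Q'\in\D^0_j$ be cubes in $X$ with $M2^{-j}\le|x_Q-x_{Q'}|\le4M2^{-j}$, and let $B$ be the norm of $\beta$ in $L^2(Q'\times Q,\wt w\times\wt\sigma)$. By \eqref{E:Acc}, the map $\one_Qv\mapsto E_Q\wt\phi_{Q,v}$ has a bounded inverse on $\one_Q\V\subset L^2(\wt\sigma)$. Hence, if $B\neq0$, some $\phi=\phi_{Q,v}$ with $\|\wt\phi\|=1$ satisfies $\|\one_{Q'}\int\beta\wt\phi\,d\wt\sigma\|\gtrsim B$. Comparing $K$ with $K(x_{Q'},x_Q)$ and using \eqref{E:Transfer}, we find
$$1\gtrsim\|\one_{Q'}T\phi\|_{L^2(\wt w)}\ge(M2^{-j})^{-s}\,(c_1-C_1/M)\,B,$$
with $c_1,C_1>0$ independent of $M$. Fix $M$ large. Then $B\lesssim2^{-js}$, so the kernel $|\beta|$, restricted to the union of these sets $Q'\times Q$ for one $j$, has operator norm $\lesssim2^{-js}$.

For any cube $P$, the sets with $2^{-j}\lesssim\ell(P)$ cover $(P\cap X)^2$ off the diagonal, and $\beta$ vanishes on the diagonal. Summing in $j$ and using the rank of $\beta$ gives \eqref{E:A2} for $(\wt\sigma,\wt w)$ with $\tau\lesssim1$. Finally, take $f=(\sum|f_i|^2)^{1/2}$ and $g=(\sum|g_i|^2)^{1/2}$ in Section \ref{Ss:Change}. Then
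$$\sum_i\ell(Q_i)^{-s}\iint_{Q_i\times Q_i}|\beta(x,y)f_i(y)g_i(x)|\,dw\,d\sigma\lesssim\sum_i\|\wt f_i\|\,\|\wt g_i\|\le\|\wt f\|\,\|\wt g\|\lesssim1 .$$
By duality $\fA\lesssim1$. It remains to prove Theorems \ref{T:Maj} and \ref{T:L2}.

\section{Construction of the Majorant}\label{S:Maj}

\begin{proof}[Proof of Theorem \ref{T:Maj}]
Fix a gauge $G_-$ with $\|G_-\|_{L^q(w)}\le1$, and replace $h$ by $h+G_-$. Put $a=q-\theta\in(0,1]$ and $A=\max(2,q)$. For $H\ge h$ in $L^q(w)$ and a gauge $G$, let
$$\mathcal J_Q(H,G)=\int_QH^q\,\varphi(G/H)\,dw,\qquad \varphi(t)=\frac{t^a}a-\frac{t^A}A .$$
Let $\mathcal K_Q$ be the cone of finite sums $\sum|u_j|^2$, $u_j\in\U$, restricted to $Q$ and taken modulo null sets. It is a closed convex cone in a finite-dimensional space. As a function of $G^2$, the functional $\mathcal J_Q$ is strictly concave and tends to $-\infty$ at infinity, locally uniformly in $H$. It is jointly continuous, because every gauge is at most a multiple of $h$.

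First consider only the cubes in the first $\nu$ generations of $X$. Given $H$, define $G_Q$ from the top down as the unique maximizer of $\mathcal J_Q(H,\cdot)$ subject to
$$G_Q^2\in G_{\wh Q}^2+\mathcal K_Q,$$
where $G_{\wh Q}=G_-$ for the top cubes. Each $G_Q$ depends continuously on $H\in L^q(w)$. Let $G$ equal $G_Q$ on each cube $Q$ of the last generation, so that $G\ge G_Q$ on every $Q$ under consideration. Summing the inequalities $\mathcal J_Q(H,G_Q)\ge\mathcal J_Q(H,G_{\wh Q})$ gives
$$\int_XH^q\varphi(G/H)\,dw\ge\int_XH^q\varphi(G_-/H)\,dw\ge0 .$$
Since $\varphi(t)\le C-t^q/C$, it follows that $\|G\|_{L^q(w)}\le C_1\|H\|_{L^q(w)}$, where $C_1$ depends only on $q$.

The map $H\mapsto h+G/(2C_1)$ therefore sends the closed convex set $\{H\ge h:\|H\|_{L^q(w)}\le4\}$ continuously into itself. Its range is relatively compact, because $G^2$ ranges over a bounded finite-dimensional set. By Schauder's theorem it has a fixed point $H$, and then $G_Q\le2C_1H$ on $Q$. The derivative of $\mathcal J_Q$ at $G_Q^2$ in the direction $|u|^2$ is at most zero, which says that
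$$\int_Q(H/G_Q)^{\theta}|u|^2G_Q^{q-2}\,dw\le\int_Q(H/G_Q)^{q-A}|u|^2G_Q^{q-2}\,dw .$$
As $q-A\le0$, this gives \eqref{E:Maj}.

Now write $H^\nu,G_Q^\nu$ for these functions and let $\nu\to\infty$. For each $Q$, the sequence $(G^\nu_Q)^2-G_-^2$ is bounded in $\mathcal K_Q$. Along a diagonal subsequence, every $G_Q^\nu$ converges on $Q$ to a gauge $G_Q$, with $G_-\le G_Q^\nu\le C_QG_-$. Put
$$H=h+(2C_1)^{-1}\sup_Q\one_QG_Q\le\liminf H^\nu .$$
The conclusions follow from Fatou's lemma, with dominated convergence on the right side of \eqref{E:Maj}.
\end{proof}

\section{Dyadic Systems of Finite Rank}\label{S:Sys}

In this section $\sigma$ is carried by a cube $R_0$, and all cubes are dyadic subcubes of $R_0$.

\begin{defn}
A \emph{system of rank $m$} is an operator $S:L^2(\sigma)\to\HH=\bigoplus_L\HH_L$ of the form
$$Sf=(A_LE_Lf+B_L\xi_L)_L,\qquad \xi_L=\Gamma_L\xi_{\wh L}+\Lambda_LE_Lf,$$
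where the term with $\wh L$ is absent for $L=R_0$. The $\HH_L$ are Hilbert spaces, all but finitely many of them zero. The \emph{state} $\xi_L$ lies in an $m$-dimensional Hilbert space with norm $|\cdot|_L$. All maps are linear, the $\Gamma_L$ are invertible, and for some $C_0\ge2$
\begin{equation}\label{E:Sys}
\|\Gamma_L^{-1}\|,\ \|\Lambda_L\|\le C_0,\qquad \sum_{L\in R_{(j)}}|\Gamma_{L,R}\xi|_L^2\le C_02^{-j}|\xi|_R^2 .
\end{equation}
Here $\Gamma_{L,R}$ is the product of the maps $\Gamma_I$ with $L\subseteq I\subsetneq R$.
\end{defn}

Let $\sP_R$ be the projection of $\HH$ onto $\bigoplus_{L\subseteq R}\HH_L$.

\begin{thm}\label{T:Sys}
Suppose that $\|B_L\|\le\tau$ for all $L$, and that for every $(R,v)$ some $c$-accretive $\phi$ satisfies $\|\sP_RS\phi\|\le\tau\|\one_Rv\|$. Then $\|S\|\le C(m,d,c,C_0)\,\tau$.
\end{thm}

We take $\tau=1$ and use induction on $m$. Identifying the state spaces through the $\Gamma_L$, we may assume that there is one space with norms $|\cdot|_L$, and that $\xi_L=\sum_{I\supseteq L}\Lambda_IE_If$. Let $S_R$ be the system obtained by keeping only the cubes inside $R$. Then
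\begin{equation}\label{E:Local}
\sP_RSf=S_R(\one_Rf)+(B_L\xi_{\wh R})_{L\subseteq R},
\end{equation}
and the last term has norm $\lesssim|\xi_{\wh R}|_R\lesssim\|f\|$ by \eqref{E:Sys}.

\subsection{The case $m=0$.}
For $v\in\V$, define
$$k_R(v)=\sup_{\phi\in L^2(R,\sigma)}\big(2\re\La\phi,v\Ra-\|\phi\|^2-\|S_R\phi\|^2\big).$$
The supremum is attained at $\phi=(1+S_R^*S_R)^{-1}\one_Rv$. Write $E_R\phi=Z_R\one_Rv$. Then $Z_R$ is a self-adjoint operator on $\one_R\V$ with quadratic form $k_R$. Using $c/2$ times an accretive function in the supremum shows that $c^2/2\le Z_R\le1$. Restricting the maximizer to the children of $R$ gives
\begin{equation}\label{E:Riccati}
\|A_RZ_R\one_Rv\|^2\le\sum_{R'\in R_{(1)}}k_{R'}(v)-k_R(v)=:\delta_R(\one_Rv).
\end{equation}
Thus $\delta_R$ is a non-negative quadratic form on $\one_R\V$. Put $Y_R=1-Z_R$, and for $t\ge1$ let
$$\mathcal B_R=\sup_{v\in\one_R\V}\big(2\re\La f,v\Ra-\La(1+tY_R)v,v\Ra\big)\in[0,\|\one_Rf\|^2].$$
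This supremum is attained at $v_R^t=(1+tY_R)^{-1}E_Rf$. Restricting $v_R^t$ to the children gives $t\delta_R(v_R^t)\le\sum_{R'\in R_{(1)}}\mathcal B_{R'}-\mathcal B_R$. Hence $\sum_R\delta_R(v_R^t)\le\|f\|^2$.

The operator $\det(1+tY_R)(1+tY_R)^{-1}$ is a polynomial in $t$ of degree less than $d$. Lagrange interpolation expresses its value at $t=-1$ through its values at $t=1,\dots,d$. Since $\det Z_R\ge(c^2/2)^d$, the vector $Z_R^{-1}E_Rf$ is a combination of $v_R^1,\dots,v_R^d$ with bounded coefficients. By \eqref{E:Riccati},
$$\|Sf\|^2\le\sum_R\delta_R(Z_R^{-1}E_Rf)\lesssim\sum_{t=1}^d\sum_R\delta_R(v_R^t)\lesssim\|f\|^2 .$$

\subsection{A dual testing condition.}
Let $m\ge1$, assume the theorem for rank $m-1$, and fix a state $\zeta\ne0$. The bounds \eqref{E:Sys} pass to the quotient by $\zeta$. So the theorem holds for every system in which all the maps $B_L$ vanish on $\zeta$. Put
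$$e=(B_L\zeta)_L,\qquad e_R=\sP_Re,\qquad\omega(R)=\|e_R\|^2,\qquad\epsilon_R=\omega(R)/|\zeta|_R^2\le2C_0.$$

\begin{lm}\label{L:Dual}
For every $M\ge1$ and every $R$, we have $\|S_R^*e_R\|\le\mathfrak D\|e_R\|$, where $\mathfrak D=C(M^{1/2}+M^{-1/2}\|S\|)$.
\end{lm}

\begin{proof}
Choose $0<\eta\le1$ with $C_0^{2\eta}\le\sqrt2$. For any $Q$ with $\omega(Q)>0$, \eqref{E:Sys} gives
$$\sum_{I\in Q_{(j)}}\omega(I)\le\omega(Q)\min(1,\,2C_0^2\,2^{-j}/\epsilon_Q).$$
Hence $\sum_{I\subseteq Q}\omega(I)\lesssim\omega(Q)\log(4C_0/\epsilon_Q)$. Apply this to the maximal $Q\subseteq R$ with $2^{-i}<\epsilon_Q\le2^{1-i}$, multiply by $2^{-i\eta}$, and sum in $i$. The result is
\begin{equation}\label{E:Pack}
\sum_{I\subseteq R}\epsilon_I^\eta\,\omega(I)\lesssim\omega(R).
\end{equation}
Let $\mathcal C$ be the set of $L\subseteq R$ with $\sum_{L\subseteq I\subseteq R}\epsilon_I^\eta\le M$, and let $\one_{\mathcal C}$ be the corresponding coordinate projection of $\HH$. By \eqref{E:Pack} and Chebyshev's inequality, $\|e_R-\one_{\mathcal C}e\|^2\lesssim\omega(R)/M$. Since $\|S_R\|\lesssim1+\|S\|$, it remains to show that $\|\one_{\mathcal C}S_R\|\lesssim M^{1/2}$.

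Let $\pi_L$ be the $|\cdot|_L$-orthogonal projection onto $\mathbb C\zeta$. Obtain a system $S'$ on $R$ from $\one_{\mathcal C}S_R$ by replacing $B_L$ with $B_L(1-\pi_L)$. We have $\|B_L\pi_L\xi\|^2\le\epsilon_L|\xi|_L^2$. For $L\in I_{(j)}$ we have $\omega(L)\le\omega(I)$ and $|\zeta|_I\le C_0^j|\zeta|_L$, so $\epsilon_L\lesssim\epsilon_L^\eta\le2^{j/2}\epsilon_I^\eta$. Therefore
\begin{align*}
\|\one_{\mathcal C}S_Rf-S'f\|&\le\sum_{j\ge0}\Big(\sum_{I\in\mathcal C}\sum_{L\in I_{(j)}}\epsilon_L|\Lambda_IE_If|_L^2\Big)^{1/2}\\
&\lesssim\sum_{j\ge0}2^{-j/4}\Big(\sum_{I\in\mathcal C}\epsilon_I^\eta\|\one_If\|^2\Big)^{1/2}\lesssim M^{1/2}\|f\|,
\end{align*}
because $\sum_{I\in\mathcal C}\epsilon_I^\eta\one_I\le M$. With \eqref{E:Local}, this shows that $S'$ satisfies the hypotheses of Theorem \ref{T:Sys} with $\tau\lesssim M^{1/2}$. The maps $B_L(1-\pi_L)$ vanish on $\zeta$, so $\|S'\|\lesssim M^{1/2}$.
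\end{proof}

\subsection{The general case.}
Let $\HH^0(R)$ be the set of vectors in $\sP_R\HH$ orthogonal to $e$. Let $\sQ_R$ be the projection onto
$$\HH^0(R)\ominus\bigoplus_{R'\in R_{(1)}}\HH^0(R')\ \subset\ \HH_R\oplus\bigoplus_{R'\in R_{(1)}}\mathbb Ce_{R'} .$$
These projections are mutually orthogonal, and their sum projects onto $e^\perp$. Put $f^L=\sum_{I\subseteq L}\Delta_If$ and $S^0f=(\sQ_LS(f-f^L))_L$. Subtracting $f^L$ does not change $E_If$ for $I\supseteq L$. So \eqref{E:Local} gives
$$\sQ_LS(f-f^L)=\sQ_LS_LE_Lf+\sQ_L\big(B_J(\xi_L-\Lambda_LE_Lf)\big)_{J\subseteq L}.$$
Thus $S^0$ is a system with the same states as $S$. Its maps $B^0_L\xi=\sQ_L(B_J\xi)_{J\subseteq L}$ have norm $\lesssim1$ and vanish on $\zeta$. We claim that
\begin{equation}\label{E:Diff}
\sum_L\|\sQ_LSf^L\|^2\lesssim\mathfrak D^2\|f\|^2 .
\end{equation}

In what follows, omit all terms with $\omega(I)=0$. We have $S\Delta_If=\sum_{I'\in I_{(1)}}S_{I'}(\one_{I'}\Delta_If)$, so Lemma \ref{L:Dual} gives $\|\sQ_LS\Delta_Lf\|\le\mathfrak D\|\Delta_Lf\|$. If $I\subsetneq L$, then $\sQ_L$ annihilates $\HH^0(I)$. For all other $I$ it annihilates $e_I$. Hence
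$$\sQ_LSf^L=\sQ_LS\Delta_Lf+\sQ_LF,\qquad F=\sum_I\frac{\La\Delta_If,\Delta_IS_I^*e_I\Ra}{\omega(I)}\,e_I .$$
For $I\subseteq R$ we have $\Delta_IS_I^*e_I=\Delta_IS_R^*e_R$. By Lemma \ref{L:Dual}, the numbers $c_I=\|\Delta_IS_I^*e_I\|^2$ satisfy $\sum_{I\subseteq R}c_I\le\mathfrak D^2\omega(R)$. Give each cube $L$ the mass $\|B_L\zeta\|^2$. Then $\La h,e_I\Ra/\omega(I)$ is an average over $\{L\subseteq I\}$, and the scalar dyadic Carleson embedding theorem gives
$$\sum_Ic_I\Big|\frac{\La h,e_I\Ra}{\omega(I)}\Big|^2\le4\mathfrak D^2\|h\|^2,\qquad h\in\HH.$$
By duality $\|F\|\le2\mathfrak D\|f\|$, which proves \eqref{E:Diff}.

By \eqref{E:Diff}, the system $S^0$ satisfies the hypotheses of Theorem \ref{T:Sys} with $\tau\lesssim1+\mathfrak D$. So $\|S^0\|\lesssim1+\mathfrak D$. The component of $Sf$ along $e$ is controlled by Lemma \ref{L:Dual} with $R=R_0$. Using \eqref{E:Diff} again, we get
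$$\|S\|\lesssim1+\mathfrak D\lesssim M^{1/2}+M^{-1/2}\|S\|.$$
The norm $\|S\|$ is finite, so a large $M$ completes the proof of Theorem \ref{T:Sys}. \qed

\section{The Triangular Part of the Commutator}\label{S:Tri}

Let $\sigma,w$ be finite measures of bounded support, with $\V\subset L^2(\sigma)$ and $\U\subset L^2(w)$, and assume \eqref{E:A2} with $\tau=1$. By treating components separately, we may take the truncated kernel $K$ to be scalar. Fix
$$\nu=2n+2s+2,\qquad\text{an integer }N>\tfrac\nu2+1,\qquad\varrho=s+N+1,\qquad\gamma=\tfrac1{4\varrho}.$$
Constants written $C_r,c_r$ may depend on $r$. All other constants are independent of $r$.

Fix a grid $\D$ in which every bounded set lies in some cube, and let $\D'$ be a second grid. For $L\in\D$, let $D_L$ be the sum of the $\Delta'_J$ over those $J\in\D'$ that are good for $\D$, lie in $L$, and have side $2^{-r}\ell(L)$. Define
$$\Pi f=\sum_j\sum_{L\in\D_j}D_LTE_jf,\qquad\sP_R=\sum_{L\subseteq R}D_L .$$
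Let $\D'$ have any probability distribution, possibly a point mass, and write $\|F\|_{\mathbb E'}=(\mathbb E'\|F\|^2)^{1/2}$.

\begin{prop}\label{P:Tri}
Suppose that for every $R\in\D$ and $v\in\V$ some $c$-accretive $\phi$, independent of $\D'$, satisfies $\|\sP_R\Pi\phi\|_{\mathbb E'}\le\tau\|\one_Rv\|$. Then $\|\Pi f\|_{\mathbb E'}\le(C\tau+C_r)\|f\|$.
\end{prop}

By monotone convergence we may keep only finitely many of the $D_L$ and set the others to zero. Fix $R_0\in\D$ containing the remaining cubes and both supports. Cubes of $\D$ in this section lie in $R_0$. We regard $\V$ and $\U$ as subspaces of $L^2(\sigma)$ and $L^2(w)$.

\subsection{Averages with tails.}
Let
$$\kappa_L=\sum_{I\supseteq L}t_{L,I}^\nu\one_I=\one_L+2^{-\nu}\kappa_{\wh L}.$$
Write $\|\cdot\|_L$ and $\La\cdot,\cdot\Ra_L$ for the norm and inner product of $L^2(\kappa_L\sigma)$ or of $L^2(\kappa_Lw)$. For $L\subseteq R$, geometric series and \eqref{E:A2} give
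\begin{equation}\label{E:Kappa}
t_{L,R}^\nu\kappa_R\le\kappa_L\le2,\quad\sum_{L'\in R_{(j)}}\kappa_{L'}\le2\kappa_R,\quad\int\|\beta(x,\cdot)\|_R^2\,\kappa_R(x)\,dw(x)\lesssim\ell(R)^{2s}.
\end{equation}
Let $f_L^*$ be the projection of $f$ onto $\V$ in $L^2(\kappa_L\sigma)$. Define $[h]_I=\sup|\La h,\psi v\Ra|$. The supremum is over $v\in\V$ with $\|v\|_I\le1$, and over functions $|\psi|\le\one_I$ that are $\ell(I)^{-1}$-Lipschitz on each child of $I$. Put
$$[h]_L^+=\sum_{I\supsetneq L}t_{L,I}^{N-1}[h]_I .$$
Since $[h]_I\le\|\one_Ih\|\le t_{L,I}^{-\nu/2}\|h\|_L$ for $L\subseteq I$, we have $[h]^+_L\lesssim\|h\|_L$.

\begin{lm}\label{L:Tails}
We have $\sum_L([f-f_L^*]_L^+)^2\lesssim\|f\|^2$.
\end{lm}

\begin{proof}
Let $a_I=[f-f_I^*]_I$. For $v\in\V$ we have $\La f_Q^*-f_{\wh Q}^*,v\Ra_Q=\La f-f^*_{\wh Q},\one_Qv\Ra$, so $\|f_Q^*-f_{\wh Q}^*\|_Q\lesssim a_{\wh Q}$. Telescoping gives $[f-f_L^*]_I\lesssim\sum_{L\subsetneq Q\subseteq I}t_{Q,I}^{-\nu/2}a_Q$, and therefore
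$$[f-f_L^*]_L^+\lesssim\sum_{Q\supsetneq L}t_{L,Q}^{N-1}a_Q .$$
As $N-1>n/2$, it suffices to prove $\sum a_I^2\lesssim\|f\|^2$.

Take any $\psi_I,v_I$ as in the definition of $[\cdot]_I$. Define $v_I'\in\V$ by $\La v,v'_I\Ra_I=\La v,\psi_Iv_I\Ra$ for all $v\in\V$, so that $\|v_I'\|_I\le1$. The function $\Psi_I=\psi_Iv_I-\kappa_Iv_I'$ satisfies
$$\La f-f_I^*,\psi_Iv_I\Ra=\La f,\Psi_I\Ra,\qquad\Psi_I\perp\V,\qquad\int|\Psi_I|^2\kappa_I^{-1}d\sigma\le4.$$
We must show that the Gram matrix of the $\Psi_I$ is bounded on $\ell^2$. Let $\ell(L)=2^{-j}\ell(I)$ with $j\ge0$. Let $P$ be the smallest cube containing $I$ and $L$, with $\ell(P)=2^i\ell(I)$. Put $v=\psi_I(x_L)v_I-\kappa_I(x_L)v_I'$. Then $|\La\Psi_L,\Psi_I\Ra|\le2\|\Psi_I-v\|_L$.

If $i=0$, then $|\Psi_I-v|\lesssim t_{Q,I}|v_I|$ on each $Q$ with $L\subseteq Q\subsetneq I$. So
$$\|\Psi_I-v\|_L^2\lesssim t_{L,I}^\nu+\sum_{L\subseteq Q\subsetneq I}t_{L,Q}^\nu t_{Q,I}^2\|\one_Qv_I\|^2,$$
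and the sum of these quantities over $L\in I_{(j)}$ is $\lesssim2^{-j}$. If $i\ge1$, then $\Psi_I=v$ on the child of $P$ containing $L$, and $\kappa_I(x_L)\le2t_{I,P}^\nu$. So
$$\|\Psi_I-v\|_L^2=t_{L,P}^\nu\|\Psi_I-v\|_P^2\lesssim2^{-(i+j)\nu},$$
and each $P$ arises from at most $2^{2n(i+j)}$ pairs. Thus, for fixed $i,j$, the corresponding part of the Gram matrix is block diagonal in $P$, and each block has Hilbert--Schmidt norm $\lesssim2^{-(i+j)/2}$. Summing in $i$ and $j$ proves the lemma.
\end{proof}

\subsection{Taylor expansions.}
Consider the smooth $\U$-valued function
$$z\mapsto\mathcal Th(z)=\int K(z,y)\beta(\cdot,y)h(y)\,d\sigma(y),$$
so that $Th(x)=\mathcal Th(x)(x)$. If $z\in R$, $\dist(z,\partial R)\ge\delta\ell(R)$ and $|\alpha|\le N$, then the definition of $[\cdot]_{\wh R}$ gives
\begin{equation}\label{E:Point}
|\partial_z^\alpha\mathcal T(\one_{\wh R\setminus R}h)(z)(x)|\lesssim\delta^{-\varrho}\,\ell(R)^{-s-|\alpha|}\,[h]_{\wh R}\,\|\beta(x,\cdot)\|_{\wh R}.
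\end{equation}

To compensate for the factor $\delta^{-\varrho}$, put
$$\delta_{L,I}=\frac{\dist(x_L,\partial I)}{\ell(I)},\qquad\vartheta_L=\min_{I\supseteq L}\delta_{L,I}^{\varrho}\,t_{L,I}^{-1/4}\le1 .$$
If $x\in L\subseteq I$, then $\dist(x,\partial I)\le2\dist(x_L,\partial I)$. Also $\delta_{\wh L,I}\le2\delta_{L,I}$ when $\wh L\subseteq I$. Hence
$$\vartheta_{\wh L}\lesssim\vartheta_L\lesssim t_{L,R}^{-1/4}\vartheta_R\quad(L\subseteq R),\qquad\vartheta_L\ge c_r\quad\text{if }D_L\ne0,$$
where the last bound comes from goodness and the choice of $\gamma$.

Let $\mathcal P$ be the space of $\U$-valued polynomials of degree less than $N$, modulo constants. Give it the norms
$$|\pp|_L=\vartheta_L\Big(\sum_{1\le|\alpha|<N}\ell(L)^{2|\alpha|}\|\partial^\alpha\pp(x_L)\|_L^2\Big)^{1/2}.$$
Put $\pp^\sharp(x)=\pp(x)(x)$. Since $D_L$ annihilates $\U$, the function $D_L\pp^\sharp$ is well defined. Re-expanding $\pp$ about a new center and using \eqref{E:Kappa}, we get
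\begin{equation}\label{E:Jets}
|\pp|_{\wh L}\lesssim|\pp|_L,\qquad\sum_{L\in R_{(j)}}|\pp|_L^2\lesssim2^{-3j/2}|\pp|_R^2,\qquad\|D_L\pp^\sharp\|\le C_r|\pp|_L .
\end{equation}
Let $\mathsf J_Lh\in\mathcal P$ be the Taylor polynomial of $\mathcal T(\one_{L^c}h)$ at $x_L$. Define the increment and the remainder
$$\mathsf I_Lh=\mathsf J_Lh-\mathsf J_{\wh L}h,\qquad\mathsf R_Lh=D_L\big(T(\one_{L^c}h)-(\mathsf J_Lh)^\sharp\big),$$
with $\mathsf I_{R_0}=0$.

\begin{lm}\label{L:Taylor}
We have $|\mathsf I_Lh|_L\lesssim[h]_L^+$ and $\|\mathsf R_Lh\|\le C_r[h]_L^+$.
\end{lm}

\begin{proof}
Write $\one_{L^c}h=\sum_{L\subseteq R\subsetneq R_0}\one_{\wh R\setminus R}h$. For each term we apply \eqref{E:Point}, and then integrate in $x$ using \eqref{E:Kappa} and $\kappa_L\le2\kappa_{\wh R}$.

In $\mathsf I_Lh$, the term $R=L$ contributes $\lesssim[h]_{\wh L}$. For $R\supsetneq L$, use Taylor's formula with derivatives of order $N$ on the segment from $x_{\wh L}$ to $x_L$. The function $\dist(\cdot,\partial R)$ is concave on $R$, so we may take $\delta=\delta_{L,R}/2$ on this segment. The contribution is
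$$\lesssim\vartheta_L\delta_{L,R}^{-\varrho}\,t_{L,R}^N[h]_{\wh R}\le t_{L,R}^{N-1/4}[h]_{\wh R}.$$
In $\mathsf R_Lh$, use Taylor's formula on the segment from $x_L$ to a point of a good cube $J\subset L$. There we may take $\delta=c_rt_{L,R}^\gamma$, and the contribution is at most $C_rt_{L,R}^{N-1/4}[h]_{\wh R}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Tri}.}
For $L\in\D_j$ we have the identity
\begin{equation}\label{E:Ident}
D_LTE_jf=D_LTE_Lf+D_L\Big(\sum_{I\supseteq L}\mathsf I_If\Big)^\sharp+\mathsf R_Lf-\sum_{l\ge j}D_LT(\one_{L^c}\Delta_lf).
\end{equation}
For $R\supseteq L$ and $l\ge j$, goodness and the first cancellation in \eqref{E:Cancel} give
$$\|D_LT(\one_{\wh R\setminus R}\Delta_lf)\|\le C_r\,2^{j-l}\,t_{L,R}^{1/2}\,\ell(R)^{-s}\,\|\beta\|_{L^2(L\times\wh R)}\|\one_{\wh R}\Delta_lf\| .$$
Fix $t_{L,R}$, take the $\ell^2$ sum over $L\in\D_j$ using \eqref{E:A2}, and then sum over $t_{L,R}$. The last term of \eqref{E:Ident} thus has $\ell^2(\D_j)$ norm at most $C_r\sum_{l\ge j}2^{j-l}\|\Delta_lf\|$. Its $\ell^2$ norm over all $L$ is at most $C_r\|f\|$.

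Now define
$$Sf=\big(D_LTE_Lf+D_L\pp_L^\sharp+\mathsf R_Lf_L^*\big)_L,\qquad\pp_L=\sum_{I\supseteq L}\mathsf I_If_I^* .$$
By \eqref{E:Jets} and Lemmas \ref{L:Tails} and \ref{L:Taylor},
$$\sum_L\Big|\sum_{I\supseteq L}\mathsf I_I(f-f_I^*)\Big|_L^2\lesssim\sum_I|\mathsf I_I(f-f_I^*)|_I^2\lesssim\|f\|^2,$$
and $\sum_L\|\mathsf R_L(f-f_L^*)\|^2\le C_r\|f\|^2$. So $\|\Pi f-Sf\|\le C_r\|f\|$ for every $\D'$.

It remains to check that $S$ is a system with $C_0$ independent of $r$. We take $\HH_L$ to be the square integrable $L^2(w)$-valued functions of $\D'$ if $L$ was kept, and zero otherwise. The state is $\xi_L=(\pp_L,f_L^*)\in\mathcal P\oplus\V$, with norm $(|\pp|_L^2+\|v\|_L^2)^{1/2}$. It does not depend on $\D'$ or on $r$. From $\kappa_L=\one_L+2^{-\nu}\kappa_{\wh L}$ we get
$$f_L^*=g_Lf_{\wh L}^*+\lambda_LE_Lf,\qquad\pp_L=\pp_{\wh L}+\mathsf I_Lf_L^*,$$
where $\La g_Lv,v'\Ra_L=2^{-\nu}\La v,v'\Ra_{\wh L}$ and $\La\lambda_Lh,v'\Ra_L=\La h,\one_Lv'\Ra$ for $v'\in\V$. By \eqref{E:Kappa},
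$$\|\lambda_L\|\le1,\qquad2^{-\nu-1}\|v\|_{\wh L}\le\|g_Lv\|_L\le2^{-\nu/2}\|v\|_{\wh L}.$$
Also $|\mathsf I_Lv|_L\lesssim\|v\|_L$. Hence $\Gamma_L(\pp,v)=(\pp+\mathsf I_Lg_Lv,\,g_Lv)$ has a bounded inverse, and $\Lambda_L=(\mathsf I_L\lambda_L,\lambda_L)$ is bounded. By \eqref{E:Jets} and $\nu\ge n+2$,
$$\Big(\sum_{L\in R_{(j)}}|\Gamma_{L,R}\xi|_L^2\Big)^{1/2}\lesssim\sum_{i=0}^j2^{-3(j-i)/4}\,2^{-i}\,|\xi|_R\lesssim2^{-j/2}|\xi|_R .$$
This is \eqref{E:Sys}. Finally $\|B_L\|\le C_r$, by \eqref{E:Jets} and Lemma \ref{L:Taylor}. Theorem \ref{T:Sys} now gives the proposition. \qed

\section{The Full Commutator on $L^2$}\label{S:Full}

In this section we prove Theorem \ref{T:L2}. Scale $w$ so that $\tau=1$. Since $K$ is truncated, $\|T\|<\infty$ by \eqref{E:Scale}.

Hypotheses (a) and (b) extend to all $Q\in\D^0$, with $\tau\lesssim1$. Indeed, a larger cube carries mass on at most $4^n$ dyadic subcubes $W$ of side $\ell_0$. We add the corresponding functions, and use \eqref{E:A2} outside $3W$. In particular $\|T^*u\|\lesssim\|u\|$ for all $u\in\U$.

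Let $\D,\D'$ be independent random grids. A cube of either grid is called good if it is good for the other. Let $\Pi',\sP'_R$ be the analogues of $\Pi,\sP_R$ for $T^*$, with the two grids exchanged.

\subsection{Testing on random cubes.}

\begin{lm}\label{L:Whit}
Almost surely the following hold. For every $R\in\D$ and $v\in\V$, some $c$-accretive $\phi$ independent of $\D'$ satisfies $\|\sP_RT\phi\|\lesssim\|\one_Rv\|$. For every $R\in\D'$ and $u\in\U$, we have $\|\sP'_RT^*(\one_Ru)\|\lesssim\|\one_Ru\|$.
\end{lm}

\begin{proof}
Let $W$ range over the maximal cubes of $\D^0$ with $5W\subset R$. They cover $R$ up to a null set. Also $\ell(W)\simeq\dist(\cdot,\partial R)$ on $3W$, so the cubes $3W$ have bounded overlap. Let $\phi_W$ be given by (a). Then $\phi=\sum\phi_W$ is $c$-accretive for $(R,v)$.

Choose smooth $\eta_W$ with $\one_{2W}\le\eta_W\le\one_{3W}$ and $|\nabla\eta_W|\lesssim\ell(W)^{-1}$. By (a), $\|\sum\eta_WT\phi_W\|\lesssim\|\one_Rv\|$. The rest of $T\phi$ is $T_1\phi$, where $T_1$ has kernel $K_1\beta$ and $K_1(x,y)=(1-\eta_W(x))K(x,y)$ for $y\in W$. On the support of $K_1$ we have $|x-y|\gtrsim\dist(x,\partial R)$, so $|\nabla_xK_1|\lesssim\dist(x,\partial R)^{-s-1}$. For a good $J\subset R$ with $\ell(J)\le2^{-r}\ell(R)$, \eqref{E:Cancel} gives
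$$\|\Delta'_JT_1\phi\|\lesssim t_{J,R}^{1/2}\,\ell(R)^{-s}\|\beta\|_{L^2(J\times R)}\|\phi\| .$$
Square and sum, using \eqref{E:A2}. The second assertion is proved in the same way from (b), with $\one_Wu$ in place of $\phi_W$.
\end{proof}

The function $\one_Rv$ is $1$-accretive, and $\sP_R\Pi(\one_Rv)=\sP_RT(\one_Rv)$. So Proposition \ref{P:Tri} for a point mass gives, for almost every pair of grids,
\begin{equation}\label{E:Apriori}
\|\Pi\|\le C\|T\|+C_r,\qquad\|\Pi'\|\le C_r .
\end{equation}
The second bound uses Lemma \ref{L:Whit}.

\subsection{Comparable scales.}

\begin{lm}\label{L:Surgery}
Let $0<\delta<1$ be a power of $2$. If $|h|\le h_0$ and $h_0$ does not depend on $\D'$, then
$\|\Delta_l'Th\|_{\mathbb E'}\lesssim(\delta^{-s}+\delta^{1/2}\|T\|)\|h_0\|$ for every $l$.
\end{lm}

\begin{proof}
Let $W$ range over the cubes of $\D^0$ of side $\delta2^{-l}$, and write $Th=\sum_W\one_WT(\one_{3W}h)+T_2h$. Split $K$ smoothly into a part supported in $|x-y|\lesssim2^{-l}$, and parts supported in $|x-y|\simeq2^{-j}$, $j<l$, that vanish on every $W\times3W$. By \eqref{E:Scale}, the first part contributes $\lesssim\delta^{-s}$ to $\|\Delta'_lT_2\|$. By \eqref{E:Cancel} and \eqref{E:Scale}, the $j$th part contributes $\lesssim2^{j-l}$.

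Pair the remaining sum with a function $g$ in the range of $\Delta'_l$. If $W$ lies in one cube of $\D'_{l+1}$, then $\one_Wg\in\one_W\U$, and (b) gives
$$|\La T(\one_{3W}h),\one_Wg\Ra|\lesssim\|\one_{3W}h_0\|\|\one_Wg\|.$$
Otherwise the same bound holds with the extra factor $\|T\|$. For each $W$, this second case has probability $\lesssim\delta$. Apply Cauchy--Schwarz in $W$, take the supremum over $g$, and then take the expectation.
\end{proof}

\subsection{Proof of Theorem \ref{T:L2}.}
Let $\dot\Delta_j,\dot\Delta_l'$ be the parts of $\Delta_j,\Delta'_l$ that come from good cubes. Let $E,E'$ be the projections onto $\V$ and $\U$. Put $\sG=E+\sum_j\dot\Delta_j$ and $\sG'=\sum_l\dot\Delta'_l$. Sorting the terms by $j-l$ gives
$$\sG'T\sG=\Pi\sG+\sG'(\Pi')^*+\sum_{|j-l|\le r}\dot\Delta_l'T\dot\Delta_j .$$
Fix $\D$, and let $f$ be independent of $\D'$. Then $\|f-\sG f\|_{\mathbb E'}\lesssim2^{-\gamma r/2}\|f\|$. Use \eqref{E:Apriori}, and apply Lemma \ref{L:Surgery} with $h=\dot\Delta_jf$ and $h_0=|\Delta_jf|$. This gives
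\begin{equation}\label{E:Close}
\|\sG'Tf-\Pi f\|_{\mathbb E'}\le(C_{r,\delta}+C\epsilon\|T\|)\|f\|,\qquad\epsilon=2^{-\gamma r/2}+r\delta^{1/2}.
\end{equation}
Apply \eqref{E:Close} to the functions $\phi$ of Lemma \ref{L:Whit}. Since $\sP_R\sG'=\sP_R$, the hypothesis of Proposition \ref{P:Tri} holds for the random grid $\D'$, with $\tau=C_{r,\delta}+C\epsilon\|T\|$. That proposition and \eqref{E:Close} now give
$$\|\sG'Tf\|_{\mathbb E'}\le(C_{r,\delta}+C\epsilon\|T\|)\|f\|.$$
Finally, $\|E'T\|\lesssim1$, and $Tf-E'Tf-\sG'Tf$ is the part of $Tf$ that comes from the bad cubes of $\D'$. Its mean square norm over both grids is $\lesssim2^{-\gamma r}\|Tf\|^2$. Therefore
$$\|T\|\le C_{r,\delta}+C\epsilon\|T\|,$$
with $C$ independent of $r$ and $\delta$. Choose $r$ large and then $\delta$ small, so that $C\epsilon\le1/2$. This proves Theorem \ref{T:L2}, and with it Theorem \ref{T:Main}. \qed

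\end{document}
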